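\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}{Property}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\defect}{defect}

\title{Unique Games and Directed Cuts\\ under Permutation-Invariant Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Unique Games and directed cut problems in the planted model with
permutation-invariant random edges (PIE). Take an arbitrary satisfiable Unique Game.
Take an arbitrary graph $H$, relabel its vertices at random, and add its edges to the game
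with adversarial constraints. We give a polynomial-time algorithm that finds a labeling
violating $O(|E_H|)+n\polylog n$ constraints. Neither term depends on the alphabet size.

We prove the same bound for Min 2CNF Deletion, Symmetric Directed Multicut, Subset Feedback
Arc Set and Directed Balanced Cut, provided that for some $p>1$ the $p$-th power mean of the
degrees of $H$ is comparable to their average. Previously, an algorithm for this model was
known only for undirected Balanced Cut.
\end{abstract}

\section{Introduction}

Many optimization problems ask us to repair an instance that would be easy without a small
amount of noise. A satisfiable Unique Game is solved by propagating labels, and an acyclic
graph is sorted in linear time. Once an adversary adds a few edges, the best known
algorithms delete many more edges than the adversary added. The known approximation factors
are $O(\log n)$ and $O(\sqrt{\log n\log k})$ for Unique Games with $k$ labels~\cite{GT,CMM},
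$O(\sqrt{\log n})$ for Min 2CNF Deletion and Directed Balanced Cut~\cite{ACMM}, and
$O(\log n\log\log n)$ for Feedback Arc Set and Symmetric Directed
Multicut~\cite{Seymour,ENSS}. For Unique Games, a constant factor is ruled out by Khot's
conjecture~\cite{Khot}, a proof of which was recently announced~\cite{UGT}.

Better algorithms exist when the noise is random~\cite{KMM,MMV12,MMV13}. Their analyses
assume that the random choices for different edges are independent, so the noise has no
structure of its own. Makarychev, Makarychev and Vijayaraghavan~\cite{MMV14} removed this
assumption for undirected Balanced Cut. In their PIE model the noise is an arbitrary graph,
and only its position relative to the rest of the instance is random. To our knowledge, it
has remained open whether so little randomness helps for Unique Games or for any directed
problem. In this paper, we show that it does.

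We start with the model. Let $X$ and $V$ be sets of size $n$.

\begin{definition}
A random bijection $\pi:X\to V$ is \emph{$\kappa$-scattered} if for all $Y\subset X$,
$\beta>0$, and sets $S_x\subset V$ of size at most $\beta n$,
\[\Pr\big(\pi(x)\in S_x\text{ for all }x\in Y\big)\le(\kappa\beta)^{|Y|/2}.\]
\end{definition}

For example, split $X$ and $V$ into corresponding classes of size at least $\alpha n$. A
uniformly random bijection that respects the classes is $(e/\alpha)$-scattered
(Appendix~\ref{app}). The model of~\cite{MMV14} has two classes of equal size.

\begin{definition}[The Model]\label{def:model}
An adversary chooses simple graphs $G=(V,E_G)$ and $H=(X,E_H)$, both undirected or both
directed. Nature samples a $\kappa$-scattered bijection $\pi$. After seeing $\pi$, the
adversary chooses a graph $F$ with $E_G\subset E_F\subset E_G\cup\pi(E_H)$, together with
all other data of the instance. Edges of $F$ in $\pi(E_H)$ are \emph{noise} edges, and the
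other edges are \emph{clean}. We write $\OPT_0$ for the optimum of the instance restricted
to clean edges.
\end{definition}

The algorithm sees only the final instance. The planted case is $\OPT_0=0$. A random edge
set whose distribution is invariant under permutations within classes is a mixture of sets
$\pi(E_H)$, so all such distributions are covered.

In a Unique Game, every edge $e=(u,v)$ carries a permutation $\sigma_e$ of $[k]$. A labeling
$\Lambda:V\to[k]$ violates $e$ if $\Lambda(v)\ne\sigma_e(\Lambda(u))$. We want to violate as
few edges as possible. Here is our main result.

\begin{theorem}\label{thm:ug}
Fix $\kappa$. There is a randomized algorithm, running in expected time polynomial in $n$
and $k$, such that for all $G$ and $H$ the following holds with probability $1-o(1)$ over
$\pi$. For every choice of $F$ and of the constraints, the expected number of edges that
the algorithm violates is
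\[O\big(|E_H|+\OPT_0\log^2n+n\log^{14}n\big).\]
\end{theorem}

Suppose that a planted labeling satisfies the clean edges and violates $\Omega(|E_H|)$
noise edges, and that $|E_H|\ge n\log^{14}n$. Then we match its cost up to a constant
factor. As in~\cite{MMV14}, we compare with the planted solution, which need not be optimal.

Our second result concerns a problem that contains several classical ones. In
\emph{Component Separation}, we are given a digraph and weights
$w_1,\dots,w_m:V\to[0,1]$. A set $S$ is \emph{$r$-feasible} if $w_j(S)\le r$ for all $j$.
We must delete as few arcs as possible so that every strongly connected component is
$1$-feasible. Let $\deg_H$ count both incoming and outgoing arcs, and put
$d_p(H)=\big(\frac1n\sum_x\deg_H(x)^p\big)^{1/p}$.

\begin{theorem}\label{thm:dir}
Fix $\kappa$, $p>1$ and $\varepsilon\in(0,1)$. There is a randomized polynomial-time
algorithm such that for all digraphs $G$ and $H$ the following holds with probability
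$1-o(1)$ over $\pi$. For every choice of $F$ and of the weights, the algorithm makes all
strongly connected components $(1+\varepsilon)$-feasible, and the expected number of arcs
it deletes is
\[O\big(n\,d_p(H)+\OPT_0\log^3n\big)+n\polylog n.\]
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $d_p(H)=O(|E_H|/n)$ for a fixed $p>1$. In the planted case, we can find
solutions of expected cost $O(|E_H|)+n\polylog n$ for Symmetric Directed Multicut, (Subset)
Feedback Arc Set, Min 2CNF Deletion, and Directed Balanced Cut. In the last problem, a
planted $b$-balanced cut yields a $b/4$-balanced cut, for every fixed $b$.
\end{corollary}

The degree condition holds for all regular graphs and for power-law degree sequences with
exponent greater than $2$. Theorem~\ref{thm:ug} needs no such condition. We do not know how
to remove it for digraphs, and our results do not cover Directed Multicut with one-way
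demands. We have not tried to optimize the powers of $\log n$.

\subsection{Comparison with other models}

Table~\ref{tab} lists the closest results. Kolla, Makarychev and Makarychev~\cite{KMM}
solve Unique Games in three semi-random models. These are incomparable with ours: their
corruptions lie on the edges of a given graph, but the corrupted edges or the constraints
are sampled independently. Another line of work assumes that the whole constraint graph is
an expander~\cite{AKKSTV,MM}. Our graph $F$ need not be an expander. The papers
\cite{MMV12,MMV13} treat partitioning and ordering with independent noise, and \cite{CDM}
gives an almost linear time algorithm for Balanced Cut in the model of~\cite{MMV12}.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|p{5.6cm}|p{6.6cm}|}\hline
\textbf{paper}&\textbf{source of randomness}&\textbf{problems}\\\hline
\cite{KMM}&independent edges or constraints&Unique Games\\\hline
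\cite{MMV12}&independent edges across a planted cut&Balanced Cut, Multicut, Min UnCut and
others\\\hline
\cite{MMV13}&independent flips or backward arcs&Feedback Arc Set, Directed Balanced
Cut\\\hline
\cite{MMV14}&any graph, randomly relabeled&undirected Balanced Cut\\\hline
this paper&any graph, randomly relabeled&Unique Games\\\hline
this paper&any digraph with $d_p(H)=O(|E_H|/n)$, randomly relabeled&Min 2CNF Deletion,
Symmetric Directed Multicut, Subset Feedback Arc Set, Directed Balanced Cut\\\hline
\end{tabular}
\caption{Algorithms for planted instances on arbitrary underlying graphs.}\label{tab}
\end{table}

\subsection{Motivation}

Unique Games describe measurements of relative labels, such as offsets between clocks.
Feedback Arc Set describes rankings built from comparisons. In both settings, errors tend to
come in groups. If a second data set is merged in with mismatched identifiers, the false
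measurements have their own clusters, and they may be perfectly consistent with each other.
Models with independent noise exclude this situation. Our model asks only that the
identifiers of the second data set be unrelated to those of the first.

\subsection{Techniques}

Both algorithms work in phases. Phase $t$ solves an SDP, deletes long edges, and carves out
balls of mass more than $2^{-t}$. Afterwards the surviving edges are short and the surviving
balls are light. We show that few noise edges can survive in such a configuration. Hence
the next SDP is cheap, and the costs of the phases decrease geometrically.

To see why few noise edges survive, sample a small set of vertices and record a short sketch
of each of their SDP vectors. A vertex $u$ with many surviving edges in $G$ is close to a
sampled $G$-neighbor. If $u=\pi(x)$ also has many surviving noise edges, it is close to the
image of a sampled $H$-neighbor of $x$. The sketches therefore confine $\pi(x)$ to a small
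set. There are too few possible records for this to happen for many $x$.

\paragraph{Technical Comparison.}
Alternating SDP solutions with the removal of long edges and heavy balls is due
to~\cite{KMM,MMV12}. Compressing $\pi$ by means of sampled SDP vectors, and giving more mass
to vertices with deleted edges, are due to~\cite{MMV14}. Our geometry for Unique Games uses
the earthmover distance and tensor embedding of~\cite{AKKSTV}, and our rounding combines
ideas from~\cite{MM,CKR,KT}.

Three things differ from~\cite{MMV14}. First, we never bound the value of the SDP. All noise
edges together cost only $|E_H|$, so it suffices to bound the part of the objective on clean
edges. An exchange argument, in the spirit of the local relaxations of~\cite{MMV12}, does
this even when some vertices have lost their edges in $G$. No damage control step is needed.
Second, we tolerate polynomial losses in the mass of a ball, so we can continue the phases
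to the end without calling a worst-case algorithm. Third, in a digraph most arcs at a vertex
may lead to other pieces at no cost, and then a typical neighbor says nothing about the
vertex. We locate it using its latest in-neighbors and earliest out-neighbors instead.

\section{Preliminaries}

Logarithms are to base $2$, and $n$ is sufficiently large. In statements about both
problems, ``edge'' also means ``arc''. As usual, we treat SDPs as solvable exactly. Implicit
constants depend only on $\kappa$, and for digraphs on $p$ and $\varepsilon$.

Let $\delta=1/3000$ for Unique Games and $\delta=\varepsilon/3000$ for digraphs. Put
\[R=82\delta,\qquad\eta_t=2^{-t},\qquad T=\lceil\log n\rceil+2.\]
The analysis also uses $(d,c)=(|E_H|/n,\,1)$ for Unique Games and $(d,c)=(d_p(H),\,1-1/p)$
for digraphs. In both cases $|E_H|\le dn$.

A pseudometric $\rho$ on a subset of $V$ is \emph{sketchable} if there are unit vectors
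$\varphi(u)$ with
\[\rho(u,v)/4\le1-\ip{\varphi(u)}{\varphi(v)}\le2\rho(u,v).\]

\begin{lemma}\label{lem:sketch}
There is a relation ``near'' on strings of $O(\log n)$ bits with the following property.
For every sketchable $\rho$, we can assign a string (a \emph{sketch}) to each vertex so that
vertices at distance at most $4\delta$ have near sketches, and vertices with near sketches
are at distance at most $40\delta$.
\end{lemma}
\begin{proof}
Record the side of $\varphi(u)$ for each of $O(\delta^{-2}\log n)$ random hyperplanes, as
in~\cite{Charikar}. A hyperplane separates two vectors with probability proportional to
their angle. By Hoeffding's inequality, for some choice of hyperplanes the Hamming distances
determine all angles within $\delta$. They then determine $1-\ip{\varphi(u)}{\varphi(v)}$
within $\delta$. Call two strings near if this estimate is at most $9\delta$.
\end{proof}

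We give vertices outside the domain of $\rho$ a blank sketch, which is near to nothing.

Let $\ell\ge0$ be a function on pairs that satisfies the triangle inequality but need not be
symmetric. To \emph{carve} with a set of $N$ centers, order them randomly as
$z_1,\dots,z_N$, and choose $r$ uniformly in $[2R+\delta,2R+2\delta]$. Cluster $C_i$
consists of the vertices $v$ with $\ell(z_i,v)\le r$ that are not in earlier clusters.

\begin{lemma}[cf.~\cite{CKR}]\label{lem:carve}
The probability that $u\in C_i$ and $v\notin C_1\cup\dots\cup C_i$ for some $i$ is at most
$(1+\ln N)\,\ell(u,v)/\delta$.
\end{lemma}
\begin{proof}
Sort the centers $z$ by $\ell(z,u)$. If the $j$-th center $z$ causes the event, then
$\ell(z,u)\le r<\ell(z,v)$, which has probability at most $\ell(u,v)/\delta$. Also, $z$ must
precede the $j-1$ closer centers in the random order, which independently has probability
$1/j$. Sum over $j$.
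\end{proof}

\section{Algorithms}

Each algorithm maintains a set $\Del$ of deleted edges and a set of \emph{live} edges. Its
phases consist of \emph{rounds}. In a round, SDPs assign a length $\ell(e)$ to live edges.

\subsection{Unique Games}

A \emph{state} consists of a set $A$ of unlabeled vertices and a set $\Del$ containing all
edges between $A$ and $V\setminus A$. An edge is live if it lies inside $A$ and is not
deleted. Initially $A=V$ and $\Del=\varnothing$.

A feasible SDP solution gives a distribution on the labelings $\Lambda$ of each set of at
most three vertices of $A$. The distributions must agree on intersections, and the matrix
with entries $\Pr(\Lambda(u)=a,\Lambda(v)=b)$ must be positive semidefinite. Let $\ell(e)$
be the probability that $e$ is violated. We minimize the sum of $\ell(e)$ over live edges.
Define
\[\rho(u,v)=\min_{\sigma}\Pr\big(\Lambda(v)\ne\sigma(\Lambda(u))\big),\]
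where $\sigma$ ranges over permutations of $[k]$. We can compute $\rho$ by bipartite
matching. Clearly, $\rho(u,v)\le\ell(e)$ for an edge $e=(u,v)$.

\begin{lemma}\label{lem:embed}
The function $\rho$ is a sketchable pseudometric.
\end{lemma}
\begin{proof}
For the triangle inequality, compose the optimal permutations and use the distribution on
the triple. Let $u_a$ be Gram vectors of the matrix, and put
$\varphi(u)=\sum_au_a\otimes u_a/\|u_a\|$, omitting zero vectors. This is a unit vector.
Let $p_{ab}$ be the distribution of $(\Lambda(u),\Lambda(v))$, with marginals $p_a$ and
$q_b$. Then
\[\ip{\varphi(u)}{\varphi(v)}=\sum_{a,b}p_{ab}r_{ab},\qquad
r_{ab}=p_{ab}/\sqrt{p_aq_b}\in[0,1].\]
For the optimal $\sigma$, the Cauchy--Schwarz inequality gives
\[(1-\rho(u,v))^2=\Big(\sum_ap_{a\sigma(a)}\Big)^2\le
\ip{\varphi(u)}{\varphi(v)}\sum_a\sqrt{p_aq_{\sigma(a)}}\le\ip{\varphi(u)}{\varphi(v)}.\]
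This proves the upper bound on $1-\ip{\varphi(u)}{\varphi(v)}$. If $r_{ab}>3/4$, then
$p_{ab}>p_a/2$ and $p_{ab}>q_b/2$, so such pairs form a matching. By Markov's inequality,
the other pairs have probability at most $4(1-\ip{\varphi(u)}{\varphi(v)})$. This proves the
lower bound.
\end{proof}

\medskip\hrule\smallskip
\noindent\textbf{Algorithm for Unique Games.} For $t=1,\dots,T$, perform one round:
\begin{enumerate}
\item Solve the SDP. Delete the live edges with $\ell(e)>\delta$.
\item Let $b(u)$ be the number of deleted edges at $u$. Give $u\in A$ the mass
$\frac1{2n}+\frac{b(u)}{4|\Del|}$, omitting the second term if $\Del=\varnothing$. Call $u$
\emph{heavy} if the ball of radius $R$ around it has mass more than $\eta_t$.
\item Take a maximal set of heavy vertices with pairwise distances more than $2R$. Carve
with these centers and the metric $\rho$. Delete the edges leaving each cluster.
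\item For each cluster $C$ with center $z$, repeat the following until $C$ is labeled. Sample
$a$ from the distribution of $\Lambda(z)$, and sample $\tau$ uniformly in $[1/2,1]$. Put
$y_v(b)=\Pr(\Lambda(v)=b\mid\Lambda(z)=a)$. If $v\in C$ is unlabeled and $y_v(b)>\tau$,
give it label $b$.
\item Delete the violated edges inside clusters, and remove the clusters from $A$.
\end{enumerate}
\hrule\medskip

\begin{definition}\label{def:uglight}
A state $(A,\Del)$ is \emph{$\eta$-light} if there are sets $\hat A\supset A$ and
$\Del_0\subset\Del$ and a sketchable pseudometric $\rho$ on $\hat A$ such that:
\begin{enumerate}
\item every edge outside $\Del_0$ that touches $\hat A$ has both ends in $\hat A$, at
distance at most $\delta$;
\item for $z\in A$, the ball of radius $R$ around $z$ in $\hat A$ has at most $2\eta n$
vertices, and the edges of $\Del_0$ have at most $4\eta|\Del_0|$ endpoints in it, counted
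with multiplicity.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:uground}
Phase $t$ deletes each live edge $e$ with probability $O(t)\,\ell(e)$ and ends in an
$\eta_t$-light state. After phase $T$, all vertices are labeled and all violated edges are
deleted.
\end{lemma}
\begin{proof}
Step 1 deletes $e=(u,v)$ only if $\ell(e)/\delta>1$. The total mass is at most $1$, and the
balls around the centers are disjoint, so there are at most $2^t$ centers. By
Lemma~\ref{lem:carve}, Step 3 deletes $e$ with probability $O(t)\,\ell(e)$.

Suppose that $e$ lies inside a cluster. Say that an iteration of Step 4 \emph{selects} $v$
if $\max_by_v(b)>\tau$. Since $\E_a\max_by_v(b)\ge1-\rho(z,v)$ and $\rho(z,v)\le1/4$, this
happens with probability at least $1/2$. Call an iteration \emph{harmful} if it selects
exactly one of $u,v$, or selects both with labels that violate $e$. In a harmful iteration,
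$\tau$ lies between $y_u(b)$ and $y_v(\sigma_e(b))$ for some $b$. The probability of this is
at most
\[2\,\E_a\sum_b|y_u(b)-y_v(\sigma_e(b))|\le4\ell(e).\]
The edge is violated only if the first iteration that selects $u$ or $v$ is harmful. This
has probability at most $8\ell(e)$.

Every heavy vertex is within $2R$ of a center, so it is carved out. Lightness follows with
$\hat A$ and $\Del_0$ equal to the values of $A$ and $\Del$ in Step 2. Finally,
$\eta_T<1/(2n)$, so in phase $T$ every vertex is heavy.
\end{proof}

\subsection{Component Separation}

A \emph{state} now consists of an ordered partition of $V$ into \emph{pieces}, each marked
\emph{open} or \emph{closed}, and a set $\Del$. This set contains every \emph{backward} arc,
that is, every arc from a later piece to an earlier one. An arc is live if it lies inside an
open piece and is not deleted. Initially, $V$ is one open piece and $\Del=\varnothing$.

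The SDP for a piece $A$ has, for each $u\in A$, a unit vector $\varphi(u)$ and numbers
$f(u)\in[0,2]$ and $g(u)\in[0,1]$. Put
\[\rho(u,v)=1-\ip{\varphi(u)}{\varphi(v)},\qquad
\ell(u,v)=\max\{0,\ \rho(u,v)+f(u)-f(v)\}.\]
We minimize the sum of $\ell$ over live arcs in $A$. We require that $\rho\le1$, that $\rho$
satisfy the triangle inequality, and that
\begin{align}
\sum_{v\in A}\ip{\varphi(u)}{\varphi(v)}&\le(1+g(u))\,|A|/2&&\text{for all }u\in A,
\label{eq:spread}\\
\sum_{u\in A}w_j(u)g(u)&\le1&&\text{for all }j.\label{eq:pack}
\end{align}
Then $\ell\le3$, and $\ell$ satisfies the triangle inequality. The intended solution splits
$A$ into three consecutive blocks with $f=0,1,2$. The middle block is feasible and has
$g=1$. Let $\theta=4R+6\delta\le\varepsilon/8$.

\medskip\hrule\smallskip
\noindent\textbf{Algorithm for Component Separation.} For $t=1,\dots,T$, mark all open
pieces larger than $\eta_tn$ as \emph{pending}. Perform rounds until no piece is pending. In
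a round, replace every pending piece $A$, in its place in the order, as follows.
\begin{enumerate}
\item Solve the SDP for $A$. Delete the live arcs in $A$ with $\ell>\delta$.
\item Choose $\tau$ uniformly in $[0,\delta]$. Split $A$ into \emph{slabs} according to
$\lfloor(f(u)+\tau)/\delta\rfloor$, in increasing order.
\item In each slab $S$, call $u$ \emph{heavy} if more than $\eta_tn$ vertices of $S$ are
within $\rho$-distance $R$ of it. Take a maximal set of heavy vertices with pairwise
$\rho$-distances more than $2R$. Carve $S$ with these centers and the function $\ell$.
Replace $S$ by $S_0,C_N,\dots,C_1$, in this order, where $S_0$ is the uncarved part. Discard
empty sets.
\item Delete all backward arcs. Close every cluster larger than $(1-\theta)|A|$. Leave all
other new pieces open. Of these, only the clusters larger than $\eta_tn$ are pending.
\end{enumerate}
\hrule\medskip

\begin{definition}
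A state is \emph{$\eta$-light} if there is a sketchable pseudometric on the vertices of open
pieces in which every live arc has length at most $2\delta$ and every ball of radius $R$ has
at most $\eta n$ vertices.
\end{definition}

A light state stays light when we refine pieces, close pieces, or delete arcs.

\begin{lemma}\label{lem:dirround}
Phase $t$ has $O(t)$ rounds and ends in an $\eta_t$-light state. A round deletes each live
arc $e$ of a pending piece with probability $O(t)\,\ell(e)$, and deletes no other arcs.
After phase $T$, all strongly connected components of $F-\Del$ are
$(1+\varepsilon)$-feasible.
\end{lemma}
\begin{proof}
Pending pieces shrink by a factor of $1-\theta$ in each round, which bounds the number of
rounds. Step 1 deletes $e=(u,v)$ only if $\ell(e)/\delta>1$. Step 2 makes $e$ backward with
probability at most $\max\{0,f(u)-f(v)\}/\delta\le\ell(e)/\delta$. Each slab has at most
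$2^t$ centers, so Step 3 makes $e$ backward with probability $O(t)\,\ell(e)$, by
Lemma~\ref{lem:carve}.

Within a slab, $|\ell-\rho|\le\delta$. So the remaining live arcs have $\rho\le2\delta$, and
every heavy vertex is carved out. At the end of the phase, each open piece is either a set
$S_0$ or has at most $\eta_tn$ vertices. In the first case, keep its SDP vectors. In the
second, give all its vertices one unit vector. Place different pieces in orthogonal
subspaces. Then $1-\ip{\varphi(u)}{\varphi(v)}$ is a pseudometric that certifies lightness.

Every cluster $C$ has $\rho$-diameter at most $2(2R+3\delta)=\theta$. If
$|C|>(1-\theta)|A|$, then \eqref{eq:spread} gives $g(u)\ge2(1-\theta)^2-1\ge1-4\theta$ for
all $u\in C$. By \eqref{eq:pack}, $w_j(C)\le1/(1-4\theta)\le1+\varepsilon$. So closed pieces
are $(1+\varepsilon)$-feasible. Since $\eta_Tn<1$, no open piece remains after phase $T$.
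All backward arcs are deleted, so every strongly connected component lies in one piece.
\end{proof}

\subsection{The Structural Property}

For a state of either algorithm and a set $Z\subset V$, let
\[\defect(Z)=\#\{\text{live edges of $G$ touching $Z$}\}+
\#\{\text{live noise edges not inside $Z$}\}.\]
Let $\gamma_0=\min\{1/128,\,e^{-4}/\kappa\}$, and let $\gamma_{\min}$ be the largest power of
$1/2$ not exceeding $(\log n)^{-4/c}$. Put
\[D_0=d+C_0\gamma_{\min}^{-3}\log^2n\]
for a sufficiently large constant $C_0$. Call $(\gamma,D)$ \emph{admissible} if
$\gamma\in[\gamma_{\min},\gamma_0]$ is a power of $1/2$ and $D=2^jD_0$ for an integer
$0\le j\le\log n+1$.

\begin{property}[Main Structural Property]\label{prop}
For every admissible $(\gamma,D)$, every choice of $F$, and every $\gamma^{13}$-light state
with $|\Del|\le Dn$, there is a set $Z$ with $\defect(Z)=O(\gamma^cDn)$.
\end{property}

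\begin{theorem}[Main Structural Theorem]\label{thm:struct}
For both problems, Property~\ref{prop} holds with probability $1-o(1)$ over $\pi$.
\end{theorem}

We prove this theorem in Section~\ref{sec:struct}. The next lemma, proved in
Section~\ref{sec:cost}, connects it to the SDPs.

\begin{lemma}\label{lem:cost}
Consider a round of either algorithm and any set $Z$. The total length of clean edges in the
SDP solutions of this round is at most $3(\defect(Z)+\OPT_0)$, where the defect is computed
at the start of the round.
\end{lemma}

\subsection{Analysis}

\begin{proof}[Proof of Theorems~\ref{thm:ug} and~\ref{thm:dir}]
By Lemmas~\ref{lem:uground} and~\ref{lem:dirround}, it suffices to bound $\E|\Del|$. Fix
$\pi$ with Property~\ref{prop}. Let
\[\Phi=D_0n+|E_H|+\#\{\text{deleted clean edges}\},\qquad
\gamma_t=\max\{\gamma_{\min},2^{-\lfloor(t-1)/13\rfloor}\}.\]
Note that $|\Del|\le\Phi$ at all times.

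Consider the start of a round in phase $t$. We claim that some $Z$ has defect
$O(\gamma_t^c\Phi)$. If $\gamma_t>\gamma_0$, take $Z=\varnothing$, whose defect is at most
$|E_H|$. Otherwise, the state is $\eta_{t-1}$-light and $\eta_{t-1}\le\gamma_t^{13}$. Apply
Property~\ref{prop} with the least admissible $D$ such that $Dn\ge|\Del|$. It satisfies
$Dn\le2\Phi$, and the claim follows.

Let $\Phi'$ be the value of $\Phi$ after the round. Lemmas~\ref{lem:uground},
\ref{lem:dirround} and~\ref{lem:cost} give
\[\E[\Phi'\mid\text{current state}]\le\big(1+O(t\gamma_t^c)\big)\Phi+O(t)\,\OPT_0.\]
Add empty rounds so that the number of rounds in each phase is deterministic. The sum of
$t\gamma_t^c$ over all rounds is
\[O\Big(\sum_{t\ge1}t^22^{-c\lfloor(t-1)/13\rfloor}+T^3\gamma_{\min}^c\Big)=O(1).\]
So the product of the factors $1+O(t\gamma_t^c)$ is bounded. The sum of $t$ over all rounds
is $O(\log^2n)$ for Unique Games and $O(\log^3n)$ for digraphs. Hence the final value of
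$\E\Phi$ is $O(D_0n+\OPT_0\log^2n)$ or $O(D_0n+\OPT_0\log^3n)$, respectively. Finally,
$D_0=d+O(\log^{2+12/c}n)$.
\end{proof}

\section{Bounding the Cost of Clean Edges}\label{sec:cost}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $O$ be the set of edges violated or deleted by an optimal solution of the clean
instance. Consider an optimal SDP solution on a set $A$, and let $W=A\setminus Z$. We build
another feasible solution that keeps the lengths of edges inside $A\cap Z$ and gives length
$0$ to clean edges inside $W$ that are not in $O$.

For Unique Games, keep the distributions on $A\cap Z$, and label $W$ deterministically by
the optimal clean labeling. The vector $v_0=\sum_au_a$ is the same unit vector for all
$u\in A$. For a vertex of $W$, assign $v_0$ to its label and $0$ to the other labels. This
shows that the new matrix is positive semidefinite.

For digraphs, delete $O$ from the clean digraph and order its strongly connected components
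topologically. Split $W$ into consecutive blocks $W_0,W_1,W_2$, where $W_1$ is the part of
$W$ in the component containing the median of $W$. Then $W_1$ is $1$-feasible and
$|W_0|,|W_2|\le|A|/2$. On $W_i$, set $f=i$ and $\varphi=e_i$, where the $e_i$ are
orthonormal and orthogonal to the old vectors. Keep $f$ and $\varphi$ on $A\cap Z$. The
triangle inequalities still hold. To define $g$, consider two cases.
\begin{itemize}
\item If $|W|\ge|A|/2$, let $g=1$ on $W_1$ and $g=0$ elsewhere. Constraint
\eqref{eq:spread} holds on $A\cap Z$ since $|A\cap Z|\le|A|/2$. It also holds on each block.
\item If $|W|<|A|/2$, keep $g$ on $A\cap Z$ and let $g=0$ on $W$. Constraint
\eqref{eq:spread} holds on $W$ because $W$ is small. On $A\cap Z$, we have only dropped
nonnegative terms from its left side.
\end{itemize}
In both cases \eqref{eq:pack} holds. A clean arc inside $W$ that is not in $O$ stays in a
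block or goes to a later block, so its length is $0$.

Now compare the two solutions. They agree inside $A\cap Z$. By optimality, the total old
length of the other live edges in $A$ is at most their total new length. Each of these edges
with positive new length is a noise edge not inside $Z$, a clean edge between $W$ and $Z$,
or an edge of $O$. All lengths are at most $3$. Add the clean edges inside $A\cap Z$, and
sum over the disjoint sets $A$ of the round.
\end{proof}

\section{The Structural Property --- Proofs}\label{sec:struct}

Fix an admissible pair $(\gamma,D)$, and put $\lambda=\gamma^{-4}$. Recall that
$D\ge C_0\gamma^{-3}\log^2n$. We prove that the property fails for this pair with
probability $O(1/n)$. There are $O(\log^2n)$ pairs, so Theorem~\ref{thm:struct} follows.

\subsection{Short Codes Predict Few Vertices}

A \emph{code of size $s$} consists of sets $Q\subset V$ and $Q'\subset X$ with
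$|Q|+|Q'|\le s$, a \emph{rank} in $[n]$ for each element of $Q$, and a sketch for each
element of $Q$ and $Q'$. Fix a \emph{list rule}: a procedure that uses only $G$, $Q$ and the
ranks to assign a list $L(u)\subset Q$ to every $u\in V$. For $y\in Q'$, let
\[N(y)=\{u\in V:\text{the sketch of some $a\in L(u)$ is near the sketch of $y$}\}.\]
Call $y$ \emph{popular} if $|N(y)|>\gamma^7n$. If $x\in X$ has at most $\lambda$
$H$-neighbors in $Q'$, let $\Gamma(x)$ be the union of $N(y)$ over the unpopular ones.
Otherwise, let $\Gamma(x)=\varnothing$. Then $|\Gamma(x)|\le\gamma^3n$, and $\Gamma(x)$
depends only on $G$, $H$ and the code. The code \emph{predicts} $x$ if
$\pi(x)\in\Gamma(x)$.

\begin{lemma}\label{lem:count}
There is a constant $C_1$ with the following property. Let $U\subset X$ and
$m\ge\max\{\gamma|U|,\,C_1s\log n\}$. With probability at least $1-e^{-m/2}$, every code of
size $s$ predicts fewer than $m$ vertices of $U$.
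\end{lemma}
\begin{proof}
There are $n^{O(s)}\le e^{m/2}$ codes. Let $M=\lceil m\rceil$. Since $\pi$ is scattered, a
fixed code predicts $M$ vertices of $U$ with probability at most
\[\binom{|U|}{M}(\kappa\gamma^3)^{M/2}\le\big(e\sqrt{\kappa\gamma}\big)^M\le e^{-m}.\]
Take a union bound over the codes.
\end{proof}

From now on, we fix $\pi$ for which the relevant instances of this lemma hold, and consider
an arbitrary light state with pseudometric $\rho$. We construct codes at random. Each vertex
belongs to $Q$, or to $Q'$, independently with some probability $q$. Using
Lemma~\ref{lem:sketch} for $\rho$, we give $a\in Q$ its own sketch and give $y\in Q'$ the
sketch of $\pi(y)$. We use two observations.

\begin{enumerate}
\item[(A)] Suppose that $\deg_H(x)\le\gamma^{-3}/q$, and that $\pi(x)$ has at least
$1/(\gamma q)$ distinct neighbors along live noise edges. Then with probability at least
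$1-2\gamma$, the vertex $x$ has at most $\lambda$ $H$-neighbors in $Q'$, and for one of
them, $y(x)$, a live edge joins $\pi(y(x))$ to $\pi(x)$. Indeed, the first condition fails
with probability at most $\gamma$ by Markov's inequality. The second fails with probability
at most $e^{-1/\gamma}\le\gamma$. We choose $y(x)$ as a function of $Q'$ alone.
\item[(B)] Suppose that each vertex of some set \emph{fails} with probability at most
$10\gamma$. Then there is an outcome in which at most half of the set fails and the code has
size at most $4qn$. Indeed, by Markov's inequality, each of these conditions is violated
with probability less than $1/2$.
\end{enumerate}

\subsection{Proof for Unique Games}

For $i\ge0$, put $\Delta_i=2^iD$. Let $U_0$ be the set of vertices of $H$ of degree at most
$D$. For $i\ge1$, let $U_i$ be the set of vertices with degree in
$(\Delta_i/2,\Delta_i]$. There are $O(\log n)$ nonempty classes, and
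$\sum_i\Delta_i|U_i|\le Dn+4|E_H|\le5Dn$. For each nonempty class, put
\[q_i=\frac2{\gamma^2\Delta_i},\qquad m_i=\gamma|U_i|+\frac{\gamma Dn}{\Delta_i\log n}.\]
We use the following list rule. If $\deg_G(u)<\gamma D$, then $L(u)=\varnothing$. Otherwise,
$L(u)$ consists of the $\lambda$ $G$-neighbors of $u$ in $Q$ with the least ranks, or all of
them if there are fewer. Here and below, ties are broken by a fixed order.

For large $C_0$, we have $m_i\ge4C_1q_in\log n$. We also have $m_i\ge4\log n$, since
$\Delta_i\le2n$ for nonempty classes with $i\ge1$. So with probability $1-O(1/n)$, the
conclusion of Lemma~\ref{lem:count} holds for every class $U_i$, with $s=4q_in$ and $m=m_i$.

\paragraph{The set $Z$.}
Consider a $\gamma^{13}$-light state with $|\Del|\le Dn$. Let $h(u)$ be the number of live
edges of $G$ at $u$. Put
\[Z=\big\{u\in A:\ h(u)\le\gamma\max\{\deg_G(u),\,D,\,\deg_H(\pi^{-1}(u))\}\big\}.\]
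Every edge at $u\in A$ is live or deleted. So if $b(u)$ counts the deleted edges at $u$,
then $\deg_G(u)\le h(u)+b(u)$. Hence every $u\in Z$ satisfies
$h(u)\le2\gamma\big(b(u)+D+\deg_H(\pi^{-1}(u))\big)$. Summing, at most $10\gamma Dn$ live
edges of $G$ touch $Z$.

Call $x\in U_i$ \emph{bad} if $\pi(x)\in A\setminus Z$ and $\pi(x)$ has at least
$\gamma\Delta_i$ live noise edges. We show below that $U_i$ has at most $2m_i$ bad vertices.
Then the number of live noise edges not inside $Z$ is at most
\[\sum_i\big(\gamma\Delta_i|U_i|+2m_i\Delta_i\big)=O(\gamma Dn),\]
which completes the proof.

\paragraph{Counting bad vertices.}
Fix $i$ and let $q=q_i$. Give each vertex of $V$ an independent uniform number in $[0,1]$.
Let $Q$ be the set of vertices with numbers at most $q$, ranked in increasing order of their
numbers. Sample $Q'$ independently. Let $x\in U_i$ be bad, and let $u=\pi(x)$. Observation
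(A) applies to $x$.

More than a $\gamma$ fraction of the $G$-neighbors of $u$ are joined to $u$ by live edges,
and there are at least $\gamma\Delta_i/2=1/(\gamma q)$ such neighbors. Let $a$ be the one
with the least number. Then $a\notin Q$ with probability at most $e^{-1/\gamma}\le\gamma$.
The probability that $a$ is not among the $\lambda$ $G$-neighbors with the least numbers is
at most $(1-\gamma)^\lambda\le\gamma$. Since $\deg_G(u)\ge\gamma D$, we get $a\in L(u)$ with
probability at least $1-2\gamma$.

Next, condition on $Q'$ and suppose that $y=y(x)$ exists. Then $\pi(y)\in A$. Let $B$ be the
ball of radius $40\delta$ around $\pi(y)$ in $\hat A$. A vertex $v$ lies in $N(y)$ only if
$L(v)$ meets $B$. Each $G$-neighbor of $v$ lies in $L(v)$ with probability at most
$\lambda/\deg_G(v)$. Therefore,
\[\E|N(y)|\le\sum_{v:\,\deg_G(v)\ge\gamma D}\ \ \sum_{a'\in B:\,(v,a')\in E_G}
\frac{\lambda}{\deg_G(v)}.\]
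We bound this sum using Definition~\ref{def:uglight}. Edges of $\Del_0$ contribute at most
$4\gamma^{13}Dn\cdot\lambda/(\gamma D)$. For any other edge, $v$ is within $41\delta\le R$
of $\pi(y)$. There are at most $2\gamma^{13}n$ such vertices $v$, and each contributes at
most $\lambda$. Thus $\E|N(y)|\le6\gamma^8n$, and $y$ is popular with probability at most
$6\gamma$.

So with probability at least $1-10\gamma$, the event in (A) holds, $a\in L(u)$, and $y$ is
unpopular. In that case, $\rho(a,\pi(y))\le2\delta$, so $u\in N(y)\subset\Gamma(x)$. By (B),
some code of size $4qn$ predicts at least half of the bad vertices of $U_i$. Hence there are
at most $2m_i$ of them. \qed

\subsection{Proof for Component Separation}

Let $q=1/(\gamma^2D)$. We use the following list rule. The list $L(u)$ consists of the
$\lambda$ in-neighbors of $u$ in $G$ with the greatest ranks in $Q$, and the $\lambda$
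out-neighbors with the least ranks in $Q$. If there are fewer, we take all of them. Thus
$|L(u)|\le2\lambda$. For large $C_0$, Lemma~\ref{lem:count} applies with $U=X$, $s=4qn$ and
$m=\gamma n$. Its conclusion holds with probability $1-O(1/n)$.

\paragraph{The set $Z$.}
Consider a $\gamma^{13}$-light state with $|\Del|\le Dn$. Let $Z$ be the set of vertices
with fewer than $2\gamma D$ live arcs of $G$. At most $2\gamma Dn$ live arcs of $G$ touch
$Z$.

Call $x\in X$ \emph{exceptional} if $\deg_H(x)>D/\gamma$ or if $\pi(x)$ has more than
$D/\gamma$ deleted arcs. There are at most $3\gamma n$ exceptional vertices. Call $x$
\emph{bad} if it is not exceptional, $\pi(x)\notin Z$, and $\pi(x)$ has at least $2\gamma D$
live noise arcs. We show below that there are at most $4\gamma n$ bad vertices. By
H\"older's inequality, any $7\gamma n$ vertices of $H$ touch at most $(7\gamma)^cdn$ arcs.
This is the only place where we use $p>1$. Hence the number of live noise arcs not inside
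$Z$ is at most $(7\gamma)^cdn+2\gamma Dn=O(\gamma^cDn)$, which completes the proof.

\paragraph{Counting bad vertices.}
Sample $Q$ and $Q'$. Let the rank of $a\in Q$ be the position of its piece in the order. Let
$x$ be bad, and let $u=\pi(x)$. Observation (A) applies to $x$. The vertex $u$ has at least
$\gamma D$ live incoming arcs of $G$ or at least $\gamma D$ live outgoing arcs of $G$.
Assume the former; the other case is symmetric.

With probability at least $1-\gamma$, the tail of one of these arcs is in $Q$. The expected
number of vertices of $Q$ joined to $u$ by deleted arcs is at most $qD/\gamma=\gamma^{-3}$.
So with probability at least $1-\gamma$, there are fewer than $\lambda$ of them. Suppose
that both events hold. Scan the $G$-in-neighbors of $u$ in $Q$ by decreasing rank, and stop
at the first vertex $a$ whose arc to $u$ is live. Every vertex scanned before $a$ lies in
the piece of $u$ or in a later piece. In the first case, its arc to $u$ lies in an open
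piece and is not live. In the second case, its arc is backward. Either way, the arc is
deleted. So fewer than $\lambda$ vertices precede $a$, and $a\in L(u)$.

If the event in (A) also holds, then $\rho(a,\pi(y(x)))\le4\delta$, so $u\in N(y(x))$. By
(B), we can fix a code of size $4qn$ for which all these events hold for at least half of
the bad vertices. Each such vertex $x$ is predicted unless $y(x)$ is popular. Fewer than
$\gamma n$ vertices are predicted.

It remains to count the vertices $x$ with popular $y(x)$. Popular vertices have nonblank
sketches, so their images lie in the domain of $\rho$. Choose a maximal set $Y$ of popular
vertices whose images have pairwise distances more than $80\delta$. By
Lemma~\ref{lem:sketch}, the sketch of any element of $Q$ is near the sketch of at most one
$y\in Y$. So every vertex of $V$ lies in at most $2\lambda$ of the sets $N(y)$, $y\in Y$. It
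follows that $|Y|\le2\lambda/\gamma^7=2\gamma^{-11}$. If $y(x)$ is popular, then $\pi(x)$ is
within $82\delta=R$ of $\pi(Y)$. By lightness, there are at most
$2\gamma^{-11}\cdot\gamma^{13}n\le\gamma n$ such vertices.

Thus half of the number of bad vertices is at most $2\gamma n$, as required. \qed

\appendix
\section{Scattered Bijections and Proof of Corollary~\ref{cor}}\label{app}

\paragraph{Permutations within classes.}
Suppose that a class has $N\ge\alpha n$ elements, of which $j$ lie in $Y$. The probability
that each of these lands in its set $S_x$ is at most
\[\frac{(\beta n)^j}{N(N-1)\cdots(N-j+1)}\le\Big(\frac{e\beta n}{N}\Big)^j
\le(e\beta/\alpha)^j.\]
Different classes are independent, so the total probability is at most
$(e\beta/\alpha)^{|Y|}$. This implies the required bound when $e\beta/\alpha\le1$, and
otherwise the bound is trivial.

\paragraph{Multicut and feedback sets.}
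In Symmetric Directed Multicut, no demand pair $\{s,t\}$ may lie in one strongly connected
component. Introduce the indicator of $\{s,t\}$ as a weight function for each pair. For
these weights, $(1+\varepsilon)$-feasible sets are $1$-feasible. Feedback Arc Set is the
case in which all pairs are demands. Subset Feedback Arc Set, where no cycle may pass
through a terminal, is the case in which all pairs containing a terminal are demands.

\paragraph{Directed Balanced Cut.}
Here $G$ has a cut with at least $bn$ vertices on each side and no arcs from the second side
to the first. Use the single weight $w\equiv1/((1-b)n)$ and $\varepsilon=b/2$. The resulting
components have at most $(1-b/2)n$ vertices. Order them topologically, and take the first
prefix with at least $bn/4$ vertices. Its complement also has at least $bn/4$ vertices, and
all arcs from the complement to the prefix are deleted.

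\paragraph{Min 2CNF Deletion.}
Here the adversary chooses a satisfiable formula and an arbitrary graph on its variables.
The vertices of the graph are permuted uniformly at random. The adversary may then add any
clauses on the two ends of each edge.

Let $V$ and $X$ be the set of $n$ literals, and let $G$ be the implication digraph of the
satisfiable formula. Let $H$ contain the eight possible implications on each edge of the
graph. This changes degrees only by a factor of $4$. The induced bijection of literals is
$2e$-scattered. Indeed, $Y$ contains at least $|Y|/2$ literals of distinct variables, and
each $S_x$ involves at most a $2\beta$ fraction of the variables, so the calculation above
applies.

A formula is satisfiable if and only if no literal shares a strongly connected component
with its negation~\cite{APT}. Take these pairs as demands; then $\OPT_0=0$. Apply
Theorem~\ref{thm:dir}, and delete the clause of every deleted arc. \qed

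\end{document}
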